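\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Ind}{\opname{Ind}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Triangulated orbit categories of hereditary categories]
{Which orbit categories of hereditary categories are triangulated?}
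\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller proved that an orbit category of the bounded derived category of
a hereditary category is triangulated under two conditions on the orbits
and several finiteness assumptions. We show that the first of these
conditions suffices, for every hereditary abelian category and every
triangle autoequivalence. We then determine all the $\Hom$-finite orbit
categories of $\Ext$-finite hereditary categories which admit a
triangulated structure. In the connected case, there is exactly one family
besides Keller's. It comes from translations of linearly ordered sets and
contains the derived categories of tubes.
\end{abstract}

\maketitle

\section{Introduction}

Given an autoequivalence $F$ of an additive category $\ct$, one forms the
{\em orbit category} $\ct/F$ by keeping the objects and taking
\[
\bigoplus_{i\in\Z}\Hom_\ct(X,F^iY)
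\]
as the group of morphisms from $X$ to $Y$. A triangulated structure on
$\ct$ rarely passes to $\ct/F$. The basic positive result is due to Keller
\cite[sections 4 and 9.9]{Keller}. Let $\ct=\cd^b(\ch)$, where $\ch$ is a
hereditary abelian category over a field, with finite-dimensional morphism
and extension spaces, and let $F$ admit a dg lift. Keller shows that
$\ct/F$ is triangulated if the following hold (we keep his numbering).
\begin{itemize}
\item[2)] The set of $i\in\Z$ with $F^iU\in\ch$ is finite for every
indecomposable $U\in\ch$.
\item[3)] For some $N$, every orbit of indecomposables of $\ct$ meets one
of $\ch,\ch[1],\ldots,\ch[N]$.
\end{itemize}
Later work has clarified the universal property of the construction
\cite{FKQ}, \cite{Christ} and has investigated whether heredity is needed
for derived categories of finite-dimensional algebras \cite{AO},
\cite{Stai1}, \cite{Stai2}. For hereditary categories, it is known that
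the powers of the shift can be treated directly using periodic complexes
\cite{PX}, \cite{Stai1}, \cite{Saito} and that the existence of a lift is
automatic, \emph{cf.}~\cite{ChenYe}. As far as we know, it has not been determined
which orbit categories of hereditary categories are triangulated.

In this article, we first show that condition 2), suitably phrased,
suffices for an arbitrary hereditary abelian category. One needs neither
condition 3), nor a ground field, nor the Krull-Schmidt property. Our main
result then gives the exact scope of Keller's theorem. Suppose that $\ch$
is connected and $\Ext$-finite and that $\ct/F$ is $\Hom$-finite. Then
$\ct/F$ admits a triangulated structure if and only if either 2) holds or
$\ct$ is the derived category of the interval modules over a linearly
ordered set on which $F$ acts by a translation. We do not assume that
$\ch$ has a tilting object, Serre duality or any simple object. The
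necessity holds even for triangulated structures unrelated to that of $\ct$.

For the sufficiency, we follow Keller's strategy and replace the choice of
representatives of the orbits by an argument modulo the radical. For the
necessity, we show that if 2) fails, then $F$ preserves a hereditary heart
which contains an infinite periodic chain of extensions. Any object
attached to the side of this chain produces a periodic diagram which cannot
exist in a triangulated orbit category. That periodic objects are the
obstruction is an idea from covering theory \cite{DS}, which also appears
in \cite{AO} and \cite{Stai2}.

Section~\ref{s:examples} contains examples and section~\ref{s:main} the
statements. We recall the triangulated hull in section~\ref{s:hull} and
prove the sufficiency in section~\ref{s:closed}. The invariant heart is
constructed in section~\ref{s:heart} and the chain in
section~\ref{s:segment}. We establish the obstruction in
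section~\ref{s:obstruction} and identify the heart in
section~\ref{s:identification}.

\section{Examples}\label{s:examples}

All abelian categories in the statements are essentially small. We call
$\ch$ {\em hereditary} if $\Ext^2$ vanishes. Then $\Ext^1$ is right exact
in both variables and each object of $\cd^b(\ch)$ is the sum of its
shifted homology objects.

\subsection{Translations}\label{ss:translations}
Let $k$ be a field, $D$ a finite-dimensional division algebra over $k$ and
$L$ a linearly ordered set. For $x'<x$ in $L$, let $M(x',x)$ be the
contravariant functor on $L$ with value $D$ on the interval $(x',x]$,
identity maps inside this interval and value $0$ outside. Let $\ca_L(D)$ be
the category of finite direct sums of these functors. We have
\[
\Hom(M(x',x),M(y',y))=
\begin{cases} D & \text{if } x'\leq y'<x\leq y,\\ 0&\text{otherwise.}\end{cases}
\]
The intervals with endpoints in a given finite set form the category of
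representations of a linearly oriented quiver of type $A$. Thus $\ca_L(D)$
is hereditary and $\Ext$-finite.

Suppose that $L$ has no least and no greatest element. Two indecomposables
have the same upper (resp.\ lower) endpoint iff they are related by an
epimorphism (resp.\ a monomorphism). The short exact sequences with
indecomposable terms are the
\[
0\to M(x,y)\to M(x,z)\to M(y,z)\to 0 .
\]
Hence each autoequivalence $F$ of $\ca_L(D)$ determines an automorphism
$\sigma$ of $L$ with $FM(x',x)\cong M(\sigma x',\sigma x)$. We call $F$ a
{\em translation} if each orbit of $\sigma$ is unbounded above and below.

For $L=\Z$, $D=k$ and the translation induced by $x\mapsto x+n$, $n\geq 1$, the
orbit category of $\cd^b(\ca_L(D))$ is the derived category of a tube of
rank $n$. It is triangulated although 2) fails. Other ordered sets lead to
categories like van Roosmalen's big tubes \cite{vR}.

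\subsection{An irrational rotation}\label{ss:rotation}
Let $\theta\in\R$ be irrational and let $R$ be the monoid algebra with
basis the $t^\gamma$, where $\gamma\in\Z+\Z\theta$ and $\gamma\geq 0$. Grade
$R$ by $\deg t^{a+b\theta}=b$. Let $\ch$ be the category of finitely
presented graded modules killed by a power of $t$, let $\ol{\ch}$ be its
ungraded analogue and let $F$ be the degree shift. Modulo a power of $t$,
each non zero element of $R$ is a monomial times a unit. So the objects of
$\ol{\ch}$ are the finite sums of modules $R/t^\gamma$, and those of $\ch$
the finite sums of their degree shifts. The resolutions
$0\to R\to R\to R/t^\gamma\to 0$ show that both categories are hereditary,
that $\ch$ is $\Ext$-finite and connected, and that
\[
\cd^b(\ch)/F\simeq\cd^b(\ol{\ch}).
\]
This orbit category is triangulated but not $\Hom$-finite. Condition 2)
fails. Moreover, the indecomposable $R/t$ has a self-extension in $\ch$,
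so $\ch$ is not derived equivalent to any $\ca_L(D)$.

\section{The main theorems}\label{s:main}

\subsection{Arbitrary hereditary categories}\label{ss:thmA}
\begin{theorem}
Let $\ch$ be a hereditary abelian category and $F$ a triangle
autoequivalence of $\ct=\cd^b(\ch)$. Suppose that
\begin{itemize}
\item[(K)] for each $X\in\ct$, we have $H^0(F^iX)=0$ for almost all $i\in\Z$.
\end{itemize}
Then $\ct/F$ is equivalent to its triangulated hull. In particular, it has
a triangulated structure for which the projection is a triangle functor.
\end{theorem}

If $\ch$ has the Krull-Schmidt property, (K) is equivalent to 2). The
theorem also applies, for instance, to the finitely generated modules over
any hereditary noetherian ring and to $F=G[n]$, where $G$ is an
autoequivalence of the module category and $n\neq 0$.

\subsection{The classification}\label{ss:thmB}
\begin{theorem}
Let $\ch$ be a connected hereditary abelian category over a field $k$,
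with finite-dimensional morphism and extension spaces. Let $F$ be a
$k$-linear triangle autoequivalence of $\ct=\cd^b(\ch)$. The following are
equivalent.
\begin{itemize}
\item[(i)] The additive category $\ct/F$ is $\Hom$-finite and admits some
triangulated structure.
\item[(ii)] The category $\ct/F$ is $\Hom$-finite and equivalent to its
triangulated hull via the canonical functor.
\item[(iii)] Either
\begin{itemize}
\item[a)] $F$ satisfies condition 2), or
\item[b)] there is a triangle equivalence $\ct\simeq\cd^b(\ca_L(D))$ under
which $F$ preserves $\ca_L(D)$ and acts on it by a translation.
\end{itemize}
\end{itemize}
\end{theorem}

Connectedness is not a real restriction. An infinite orbit of connected
components of $\ct$ contributes to $\ct/F$ a copy of one of them. An orbit
of length $m$ contributes $\ct_0/F^m$, where $\ct_0$ is one of its members.

The $\Hom$-finiteness of $\ct/F$ is the vanishing assumption under which
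Keller works from \cite[section 5.2]{Keller} on. By
example~\ref{ss:rotation}, it cannot be omitted from (i). Apart from
theorem~\ref{ss:thmA}, we do not determine which orbit categories are
triangulated without being $\Hom$-finite.

It is clear that (ii) implies (i). In both cases of (iii), the category
$\ct/F$ is $\Hom$-finite, and section~\ref{s:closed} then yields (ii).
Sections~\ref{s:heart} to \ref{s:identification} show that (i) implies
(iii).

\section{The triangulated hull}\label{s:hull}

In this section, $\ch$ is any hereditary abelian category and $F$ any
triangle autoequivalence of $\ct=\cd^b(\ch)$. As there is no ground field,
we use stable $\infty$-categories \cite{Lurie}.

\subsection{Lifting the autoequivalence}
The following argument is essentially that of \cite[Corollary 5.6]{ChenYe}.
Let $\cd$ be the bounded derived $\infty$-category of $\ch$. By
\cite[section 7.4]{BCKW}, a functor from $\ch$ to a stable
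$\infty$-category which preserves finite sums and takes short exact
sequences to fibre sequences extends to an exact functor on $\cd$. Since
$F\ch$ is the heart of a $t$-structure, this applies to $F|_\ch$ and gives
an exact functor $G:\cd\to\cd$. The triangle functor $F^{-1}G$ of $\ct$ is
isomorphic to the identity on $\ch$. This isomorphism is compatible with
the morphisms $X\to Y[1]$, $X,Y\in\ch$, because a short exact sequence
determines its connecting morphism. Hence it extends to the union of the
$\ch[n]$, and then to $\ct$, compatibly with the shift. Thus $G$ is an
autoequivalence lifting $F$. We denote it by $F$ as well.

\subsection{The ambient category}
Let $\widehat{\ct}$ be the homotopy category of $\Ind\cd$. It is compactly
generated by $\ct$. Let $\ce$ be the stable $\infty$-category of pairs
$(E,\phi)$, where $E\in\Ind\cd$ and $\phi:FE\to E$ is an equivalence. The
forgetful functor $\ce\to\Ind\cd$ is exact and detects equivalences. It has
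a left adjoint $\pi$, and the object underlying $\pi Z$ is
$\bigoplus_{i\in\Z}F^iZ$. So $\pi$ induces a full embedding of $\ct/F$ into
the homotopy category of $\ce$. The {\em triangulated hull} is the
triangulated subcategory generated by the image; see \cite{Christ} for the
comparison with the dg construction of \cite{Keller}. The hull is
equivalent to $\ct/F$ as soon as the cone of each morphism $\pi X\to\pi Y$
lies in the essential image of $\ct$.

\subsection{Homology}\label{ss:homology}
The homology functors extend to functors $H^n:\widehat{\ct}\to\Ind\ch$
which commute with sums. Passing to filtered colimits from $\ct$, we get
natural exact sequences
\[
0\to\Ext^1(X,H^{n-1}E)\to\Hom(X[-n],E)\to\Hom(X,H^nE)\to 0
\]
for $X\in\ch$ and $E\in\widehat{\ct}$. Hence the $H^n$ jointly detect
isomorphisms. Moreover, if each $H^nE$ is a sum of objects of $\ch$, then
$E\cong\bigoplus_n (H^nE)[-n]$.

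\subsection{Recognizing objects of the orbit category}\label{ss:recognize}
A morphism $f:X\to Y$ of $\ct$ is {\em radical} if $1-gf$ is invertible for
all $g:Y\to X$. The radical morphisms form an ideal, and a morphism which
is invertible modulo this ideal is invertible.

\begin{lemma}
Let $(E,\phi)\in\ce$. Suppose that $E\cong\bigoplus_{i\in\Z}E_i$ with
$E_i\in\ct$ and that
\begin{itemize}
\item[a)] for each $X\in\ct$, we have $\Hom(X,E_i)=0$ for almost all $i$;
\item[b)] all morphisms $F^jE_i\to E_l$ with $l\neq i+j$ are radical.
\end{itemize}
Then $(E,\phi)\cong\pi E_0$.
\end{lemma}

\begin{proof}
Let $\phi_j:F^jE\to E$, $j\in\Z$, be the iterates of $\phi$. By
compactness, the matrices of $\phi_j$ and $\phi_j^{-1}$ have finitely many
non zero entries in each column. By b), these are radical except for those
between $F^jE_i$ and $E_{i+j}$. So the entry $F^jE_0\to E_j$ of $\phi_j$ is
invertible modulo the radical, hence invertible. Use it to identify
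$F^jE_0$ with $E_j$. The morphism $\pi E_0\to(E,\phi)$ adjoint to the
inclusion of $E_0$ then becomes an endomorphism of $E$ whose matrix is the
identity modulo the radical. By a), it acts on $\Hom(X,E)$ through a finite
principal submatrix, for each $X\in\ct$. This submatrix is invertible, and
so the morphism is invertible.
\end{proof}

\section{The orbit category is closed under extensions}\label{s:closed}

Let $X,Y\in\ct$ and let $(E,\phi)$ be the cone of a morphism
$\pi X\to\pi Y$. In $\widehat{\ct}$, we have a triangle
\begin{equation}\label{eq:cone}
\bigoplus_i F^iX\to\bigoplus_iF^iY\to E\to\bigoplus_iF^iX[1].
\end{equation}

\subsection{Proof of theorem \ref{ss:thmA}}
By (K), the homology objects of the first two terms of \eqref{eq:cone} lie
in $\ch$. So do those of $E$, and we have $E\cong\bigoplus_n(H^nE)[-n]$.

For $m\geq 0$, let $\cw\subset\ct$ consist of the objects whose homology
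is concentrated in degrees $[-m,m]$, and $\cw'$ of those without homology
in these degrees. We fix $m$ such that $\Hom(Y\oplus X[1],\cw')=0$. All
morphisms between $\cw$ and $\cw'$, in either direction, are radical.
Indeed, for $n\neq n'$, one of $\Hom(\ch[n],\ch[n'])$ and
$\Hom(\ch[n'],\ch[n])$ vanishes. Put
\[
\cz=\{Z\in\cw\mid F^iZ\in\cw'\text{ for all }i>0\},\qquad
\cn=\{N\in\ct\mid F^iN\in\cw'\text{ for all }i\}.
\]
Each $V\in\ct$ is a finite sum of an object of $\cn$ and objects of the
$F^i\cz$. To see this, argue by induction on the number of $i$ with
$F^iV\notin\cw'$, which is finite by (K). For the largest such $i$, write
$F^iV=Z\oplus V'$ with $Z\in\cw$ and $V'\in\cw'$. Then $Z\in\cz$, and the
induction hypothesis applies to $F^{-i}V'$.

Decompose each $(H^nE)[-n]$ in this way. By \eqref{eq:cone}, we have
$\Hom(E,\cn)=0$, so the summands in $\cn$ vanish. Regrouping, we get
$E=\bigoplus_iE_i$, where $E_i$ is a sum of objects of $F^i\cz$. The object
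$F^{-i}E_i$ is a summand of $F^{-i}E\cong E$ with homology in degrees
$[-m,m]$. So it is a summand of the compact object
$\bigoplus_{|n|\leq m}(H^nE)[-n]$. Hence the sum defining $E_i$ is finite
and $E_i\in F^i\cz$.

An object of $\ct$ has non zero morphisms to only finitely many
$(H^nE)[-n]$, and each of these contributes to finitely many $E_i$. This is
condition a) of lemma~\ref{ss:recognize}. Condition b) holds because
$\cz\subset\cw$ and $F^i\cz\subset\cw'$ for $i>0$. Thus
$(E,\phi)\cong\pi E_0$. \qed

\subsection{The case of a translation}
Now let $\ch=\ca_L(D)$ and let $F$ act by a translation. Only finitely many
endpoints occur in $X$ and $Y$. We may replace $L$ by the union of their
orbits, since the intervals with endpoints in this union generate an
$F$-stable thick subcategory. So we may assume that $L=\Z$ and
$\sigma(x)=x+r$ with $r\neq 0$.

Then $\ch$ is the category of graded $D[t]$-modules of finite length. By
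\eqref{eq:cone}, each $H^nE$ has finite-dimensional components and is
killed by a power of $t$, and almost all $H^nE$ vanish. A graded module
killed by a power of $t$ is a sum of cyclic graded modules. By
\ref{ss:homology}, the object $E$ is therefore a sum of shifts of intervals
of bounded length, finitely many for each upper endpoint. Let $E_i$ be the
sum of those whose upper endpoint lies in $\sigma^i\{1,\ldots,|r|\}$.
Morphisms between non isomorphic indecomposables are radical, so
lemma~\ref{ss:recognize} applies. This completes the proof that (iii)
implies (ii).

\section{An invariant heart}\label{s:heart}

From now on, $\ch$ and $F$ are as in theorem~\ref{ss:thmB} and satisfy (i).
The category $\ct$ has the Krull-Schmidt property, and each endomorphism of
an indecomposable is invertible or nilpotent.

\subsection{Linked objects}\label{ss:linked}
For $X,Y\in\ct$, put
\[
\lambda(X,Y)=\sum_{n\in\Z}\bigl(\dim\Hom(X,Y[n])+\dim\Hom(Y,X[n])\bigr).
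\]
We call $X$ and $Y$ {\em linked} if $\lambda(X,Y)>0$ and {\em orthogonal}
otherwise. Since $\ch$ is connected, any two indecomposables are joined by
a chain of indecomposables in which consecutive terms are linked.

Let $A\xrightarrow{f}B\to Z\xrightarrow{h}A[1]$ be a triangle with $A$, $B$
indecomposable and $f\neq 0$. For each indecomposable summand $Z'$ of $Z$,
the components $B\to Z'$ and $Z'\to A[1]$ are non zero. Indeed, if the
first one vanishes, the projection onto $Z'$ factors through $h$. Then
$h|_{Z'}$ is a split monomorphism, hence invertible, which forces $f=0$.
The second case is dual.

\subsection{The dichotomy}
We use paths as in \cite{CR}. Recall from \cite{CR}, \cite{Hubery} that a
triangulated category with a split bounded $t$-structure is triangle
equivalent to the bounded derived category of the heart, and that this
heart is hereditary.

\begin{proposition}
Either $F$ satisfies 2) or $F$ preserves the heart of a split bounded
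$t$-structure on $\ct$.
\end{proposition}

\begin{proof}
Let $\preceq$ be the preorder on the indecomposables generated by
$X\preceq X[1]$ and by $X\preceq Y$ whenever $\Hom(X,Y)\neq0$. If
$\Hom(X,Y)\neq 0$, we also have $Y\preceq X[1]$, by \ref{ss:linked}. By
connectedness, for any $X$, $Y$ there is a $c$ with
$X[-c]\preceq Y\preceq X[c]$. Write $\deg X=n$ if $X\in\ch[n]$. This
function is monotone. Fix an indecomposable $X$.

Suppose that $X[1]\preceq F^iX$ for some $i$. Then $i\neq0$ and
$|\deg F^{ij}X-\deg X|\geq|j|$ for all $j$. For each indecomposable $Y$,
the difference $\deg F^{ij}Y-\deg F^{ij}X$ is bounded. Applying this to
$Y=F^rU$ with $0\leq r<|i|$, we get 2).

Suppose that there is no such $i$. For an indecomposable $Y$, put
\[
\delta(Y)=\max\{n\mid F^iX[n]\preceq Y\text{ for some }i\}.
\]
The set is non empty, and it is bounded above by any $c$ with
$Y\preceq X[c]$. The function $\delta$ is monotone and $F$-invariant, and
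$\delta(Y[1])=\delta(Y)+1$. So the sums of indecomposables with
$\delta\geq0$ form the aisle of a split bounded $t$-structure preserved by
$F$.
\end{proof}

We may therefore assume from now on that $F\ch=\ch$, and we have to show
that $\ch\simeq\ca_L(D)$ with $F$ a translation. Since $\ct/F$ is
$\Hom$-finite, {\em any object $X$ is now orthogonal to $F^iY$ for almost
all $i$}, for any $Y$. Our assumptions are stable under replacing $F$ by
$F^{-1}$ and $\ch$ by $\ch^{op}$.

\section{Construction of a segment}\label{s:segment}

Let $\Phi=F^N$ with $N\neq0$. A {\em $\Phi$-segment} is an indecomposable
$S\in\ch$ such that
\[
\Ext^1(S,\Phi S)\neq0,\qquad \Hom(\Phi S,S)=0
\]
and $S$ is orthogonal to $\Phi^jS$ for $|j|\geq2$. We write $S_j=\Phi^jS$.
A $\Phi$-segment of $\ch$ is a $\Phi^{-1}$-segment of $\ch^{op}$. In this
section, we show that segments exist.

\subsection{An object linked to a translate}\label{ss:selflink}
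The method of shortening a chain by decomposing cones is inspired by
\cite{HZ}.

\begin{lemma}
Some indecomposable $M$ is linked to $F^nM$ for some $n\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Choose a chain of indecomposables $X_0,\ldots,X_r$, with
consecutive terms linked and $X_r\cong F^nX_0$ for some $n\neq0$, such that
$r$ is minimal. Then $r\geq2$. If $r\geq3$, put $A_0=X_1$, $B_0=X_2$ and
\[
w(Y,Z)=\lambda(X_0,Y)\,\lambda(Z,X_3).
\]
If $r=2$, put $B_0=X_1$. Let $a<b$ be the least and the greatest $i$ such
that $F^iX_0$ is linked to $B_0$, and put $A_0=F^aX_0$ and
\[
w(Y,Z)=\lambda(F^{b-a}Y,Z).
\]
In both cases, in each variable, $w$ is additive on sums, invariant under
the shift and subadditive on triangles. We have $w(M,M)=0$ for each
indecomposable $M$, and $w(A_0,B_0)>0=w(B_0,A_0)$.

Call a pair $(A,B)$ of linked indecomposables of $\thick(A_0,B_0)$
{\em admissible} if $w(A,B)>0=w(B,A)$. The function
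$\ell=\lambda(A_0\oplus B_0,?)$ is positive on the non zero objects of
$\thick(A_0,B_0)$. Choose an admissible pair with $w(A,B)$ minimal and,
subject to this, with $\ell(A)+\ell(B)$ minimal. For $Y\in\thick(A,B)$, we
have $w(B,Y)=0=w(Y,A)$.

{\em Claim. Let $Z$ be the cone of a non zero morphism between shifts of
$A$ and $B$, in either direction. Then $Z=Z_1\oplus Z_2$ with $Z_1$, $Z_2$
indecomposable and}
\[
w(Z_1,B)=w(A,Z_2)=w(A,B),\qquad w(Z_2,B)=w(A,Z_1)=0 .
\]
Indeed, for $Y\in\thick(A,B)$, subadditivity gives $w(Z,Y)=w(A,Y)$ and
$w(Y,Z)=w(Y,B)$. So $w(Z,Z)=w(A,B)>0$, and $Z$ has indecomposable summands
$Z_1$, $Z_2$ with $w(Z_1,Z_2)>0$. They are not isomorphic. We have
\[
0<w(Z_1,Z)=w(Z_1,B)\leq w(Z,B)=w(A,B),
\]
and $Z_1$ is linked to $B$ by \ref{ss:linked}. So $(Z_1,B)$ is admissible.
By minimality, $w(Z_1,B)=w(A,B)$ and $\ell(Z_1)\geq\ell(A)$. Similarly,
$w(A,Z_2)=w(A,B)$ and $\ell(Z_2)\geq\ell(B)$. Since
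$\ell(Z)\leq\ell(A)+\ell(B)$, there is no other summand. The claim follows
by additivity.

After shifting, and after exchanging $A$ with $B$ and the two variables of
$w$ if necessary, we have a non zero morphism $f:A\to B$. Form the triangle
\[
A\xrightarrow{f}B\to Z_1\oplus Z_2\xrightarrow{(h_1,h_2)}A[1]
\]
and triangles $A\to I_j\to Z_j\xrightarrow{h_j}A[1]$. The morphism $h_1$
factors through $(h_1,h_2)$, and $(h_1,h_2)$ is the composition of
$h_1\oplus h_2$ with the sum map $A[1]^2\to A[1]$. The octahedral axiom
yields triangles
\[
I_1\to B\to Z_2\to I_1[1],\qquad A\to I_1\oplus I_2\to B\to A[1].
\]
We deduce that $w(A,I_1)=0=w(I_1,B)$. But each indecomposable summand $Y$
of $I_1\oplus I_2$ satisfies $w(Y,B)>0$ or $w(A,Y)>0$. This is clear if the
last triangle splits and follows from the claim otherwise. So $I_1=0$. Then
$h_1$ is invertible and $f=0$, a contradiction.
\end{proof}

\subsection{Removing the morphisms}\label{ss:euclid}
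\begin{lemma}
There are indecomposables $B_j\in\ch$, $j\in\Z$, and integers $r\geq1$,
$N\neq0$ such that $B_{j+r}=F^NB_j$, $\Ext^1(B_j,B_{j+1})\neq0$ and
$\Hom(B_l,B_j)=0$ for all $l>j$.
\end{lemma}

\begin{proof}
For $X,Y\in\ch$, put
\begin{gather*}
d(X,Y)=\dim\Hom(X,Y)+\dim\Ext^1(Y,X),\\
\ol{d}(X,Y)=\sum_{i\in\Z}d(X,F^iY),\qquad q(X)=\ol{d}(X,X).
\end{gather*}
The function $d$ is subadditive on short exact sequences in each variable.
Since $\ch$ is hereditary, it does not increase when we replace $X$ by a
quotient or $Y$ by a subobject. The function
$\omega(X,Y)=\ol{d}(X,Y)-\ol{d}(Y,X)$ is the antisymmetrized Euler form,
summed over the translates. So it is alternating, and in each variable it
is additive on short exact sequences and $F$-invariant.

Let $u:F^nP\to P$ be a non zero morphism of $\ch$ with kernel $K$, image
$J$ and cokernel $C$. We have
\begin{align*}
q(K)&\leq\ol{d}(K,P)=\ol{d}(P,K)+\omega(K,P)<q(P)+\omega(K,P),\\
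q(C)&\leq\ol{d}(P,C)=\ol{d}(C,P)+\omega(P,C)\leq q(P)+\omega(P,C).
\end{align*}
The first inequality is strict because the identity of $F^nP$ does not
factor through $K$. Since $\omega(K,P)=-\omega(J,P)=-\omega(P,C)$, we obtain
\begin{equation}\label{eq:decrease}
q(K)+q(C)<2q(P).
\end{equation}

Draw an arrow from an indecomposable $U\in\ch$ to an indecomposable $V$ if
$d(F^iV,U)>0$ for some $i>0$. Call an object {\em cyclic} if it is the sum
of the vertices of an oriented cycle, loops being allowed. By
lemma~\ref{ss:selflink}, cyclic objects exist, after replacing $F$ by
$F^{-1}$ if necessary. Choose a cyclic $P$ with $q(P)$ minimal. We claim
that $\Hom(F^nP,P)=0$ for all $n>0$.

Otherwise, take $n$ maximal and $u:F^nP\to P$ non zero. Then
$u\circ F^nu=0$. So $F^nJ$ is a subobject of $K$ and $J$ is a quotient of
$F^nC$. In particular, $K$ and $C$ are non zero. Let $K'$ be an
indecomposable summand of $K$. If $\Ext^1(J,K')\neq0$, then
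\[
d(F^nK',K)\geq d(F^nK',F^nJ)>0.
\]
If $\Ext^1(J,K')=0$, then $K'$ is a summand of the cyclic object $F^nP$.
So, for some $i>0$,
\[
0<d(F^iK',F^nP)\leq d(F^iK',K)+d(F^iK',J)\leq d(F^iK',K)+d(F^{i+n}K',K).
\]
In both cases, $K'$ receives an arrow from a summand of $K$. Hence $K$ has
a cyclic summand and $q(K)\geq q(P)$. Similarly, let $C'$ be an
indecomposable summand of $C$. If $\Ext^1(C',J)\neq0$, then
$d(F^nC,C')\geq d(J,C')>0$. Otherwise, $C'$ is a summand of $P$ and
\[
0<d(F^iP,C')\leq d(F^iC,C')+d(F^{i+n}C,C')
\]
for some $i>0$. So $C$ has a cyclic summand and $q(C)\geq q(P)$. This
contradicts \eqref{eq:decrease}.

Thus each arrow from $U$ to $V$ in the cycle defining $P$ comes from a non
zero group $\Ext^1(U,F^iV)$ with $i>0$. Going around the cycle
indefinitely in both directions and adding up the exponents, we obtain the
$B_j$.
\end{proof}

\subsection{Towers}\label{ss:towers}
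We compose extension classes as morphisms of $\ct$ and omit the shifts from
the notation. Let $B_a,\ldots,B_b$ be objects of $\ch$ and let
$e_j\in\Ext^1(B_j,B_{j+1})$. A {\em tower} with blocks $B_j$ and classes
$e_j$ is an object $W$ with a filtration
\[
W=W_a\supset W_{a+1}\supset\cdots\supset W_{b+1}=0
\]
and isomorphisms $W_j/W_{j+1}\cong B_j$ such that $W_j/W_{j+2}$ has class
$e_j$. We put $B_j=0$ for the other indices. Since $\Ext^1$ is right exact,
any tower can be extended by a given block and class at either end. In
particular, towers exist. Let $W'$ be a tower with blocks $B'_j$ and
classes $e'_j$.
\begin{itemize}
\item[(T1)] If $\Hom(B_l,B'_j)=0$ for all $l>j$, each morphism
$\alpha:W\to W'$ preserves the filtrations. The induced morphisms
$\alpha_j:B_j\to B'_j$ satisfy $\alpha_{j+1}e_j=e'_j\alpha_j$.
\item[(T2)] If $\Ext^1(B_j,B'_l)=0$ for all $l\geq j+2$, each family
$(\alpha_j)$ satisfying these equations comes from a filtered morphism
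$W\to W'$.
\item[(T3)] Suppose that $B_j$ and $B_{j+1}$ are indecomposable, that
$e_j\neq0$ and that $\alpha_{j+1}e_j=e_j\alpha_j$ for endomorphisms
$\alpha_j$, $\alpha_{j+1}$. Then $\alpha_j$ is invertible iff
$\alpha_{j+1}$ is.
\end{itemize}
The first statement is clear. The second follows by descending induction on
$j$, because $\Ext^1(B_j,W'_{j+1})\to\Ext^1(B_j,B'_{j+1})$ is injective.
For the third, note that $\alpha_{j+1}^ne_j=e_j\alpha_j^n$ for all $n$.

Now take the $B_j$ of lemma~\ref{ss:euclid} and any classes $e_j\neq0$. Let
$S$ be a tower with blocks $B_0,\ldots,B_{pr-1}$ and put $\Phi=F^{pN}$. By
(T1) and (T3), the object $S$ is indecomposable. We have
$\Hom(\Phi S,S)=0$, and $\Ext^1(S,\Phi S)$ surjects onto
$\Ext^1(B_{pr-1},B_{pr})$. Blocks which are far apart are orthogonal. So
$S$ is a $\Phi$-segment for large $p$.

\section{The obstruction}\label{s:obstruction}

\subsection{Cutting a periodic diagram}\label{ss:cut}
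The following lemma and its dual are the only places where we use a
triangulated structure on $\ct/F$. Let $\Psi=F^N$ with $N\neq0$, and let
$f:X\to Y$ and $f':X\to\Psi Y$ be morphisms of $\ct$. A {\em solution of
length $p$} with values in $W\in\ct$ is a family of morphisms
$t_j:\Psi^jY\to W$, $|j|\leq p$, such that
\[
t_j\circ\Psi^jf=t_{j+1}\circ\Psi^jf'\qquad(-p\leq j<p).
\]

\begin{lemma}
There are integers $p>c>0$ such that for each $W$ and each solution $t$ of
length $p$, there is a solution $t'$ of length $c$ with $t'_{-c}=0$ and
$t'_c=t_c$.
\end{lemma}

\begin{proof}
We may assume that $N>0$. Consider $u=f-f'$ as a morphism $X\to Y$ of
$\ct/F$ and complete it to a triangle. We obtain a morphism $g:Y\to Z$ of
$\ct/F$ such that $gu=0$ and each $v$ with $gv=0$ factors through $u$. Let
$g_i:Y\to F^iZ$ be its components and choose $c>0$ such that $g_i=0$ for
$|i|\geq cN$. Put $\widehat{Z}=\bigoplus_{|i|<2cN}F^iZ$. For $|j|\leq c$,
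let $\gamma_j:\Psi^jY\to\widehat{Z}$ have the components $\Psi^jg_i$. Since
$gu=0$, the $\gamma_j$ form a solution. Choose a triangle of $\ct$
\[
V\xrightarrow{(v_j)}\bigoplus_{|j|\leq c}\Psi^jY
\xrightarrow{(\gamma_j)}\widehat{Z}\to V[1].
\]
The $v_j$ define a morphism $v:V\to Y$ of $\ct/F$ with $gv=0$. So $v=us$
for some $s$. Let $s_j$ be the component $V\to\Psi^jX$ of $s$. With $v_j=0$
for $|j|>c$, we have
\[
v_j=\Psi^j(f)\,s_j-\Psi^{j-1}(f')\,s_{j-1}\qquad(j\in\Z).
\]
Choose $p>c$ such that $s_j=0$ for $|j|\geq p$. If $t$ is a solution of
length $p$, it follows that $\sum_jt_jv_j=0$. So there is a morphism
$b:\widehat{Z}\to W$ with $t_j=b\gamma_j$ for $|j|\leq c$. Let $\rho$ be
the projector of $\widehat{Z}$ onto the sum of the $F^iZ$ with $i\geq0$.
Then $\rho\gamma_{-c}=0$ and $\rho\gamma_c=\gamma_c$, and we take
$t'_j=b\rho\gamma_j$.
\end{proof}

\subsection{A forbidden factorization}\label{ss:forbidden}
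Let $S$ be a $\Phi$-segment and $\eps\in\Ext^1(S,S_1)$ a non zero class. We
also write $\eps$ for its translates in $\Ext^1(S_j,S_{j+1})$.

\begin{lemma}
Let $A\in\ch$.
\begin{itemize}
\item[a)] Suppose that $\Hom(A,S_j)=0$ for $j<0$ and $\Ext^1(A,S_j)=0$ for
$j\geq2$. Then there are no $f:A\to S$ and $\eta\in\Ext^1(S_{-1},A)$ with
$f\eta=\eps$ and $\eps f=0$.
\item[b)] Suppose that $\Hom(S_j,A)=0$ for $j>0$ and $\Ext^1(S_j,A)=0$ for
$j\leq-2$. Then there are no $f:S\to A$ and $\eta\in\Ext^1(A,S_1)$ with
$\eta f=\eps$ and $f\eps=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By duality, it is enough to prove a). Suppose that $f$ and $\eta$ exist.
Choose $m\geq2$ with $\Ext^1(A,\Phi^mA)=0$ and put $\Psi=\Phi^m$. Let $Y$
be a tower with blocks $S_{-m},\ldots,S_{-1},A$, in positions
$-m,\ldots,0$, and with classes $\eps,\ldots,\eps,\eta$. Let
$\iota:A\to Y$ be the inclusion. The tower $\Psi Y$ has the blocks
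$S_0,\ldots,S_{m-1},\Psi A$. Since $\eps f=0$, the morphism $f$ lifts to
$f':A\to\Psi Y$, by (T2). Let $p$ and $c$ be the integers which
lemma~\ref{ss:cut} attaches to $\iota$ and $f'$.

Form the colimit in $\ch$ of the diagram
\[
\Psi^{-p}Y\leftarrow\Psi^{-p}A\to\Psi^{-p+1}Y\leftarrow\cdots
\leftarrow\Psi^{p-1}A\to\Psi^pY
\]
by successive pushouts, starting from the right. Since $\iota$ is a
monomorphism, this colimit is a tower with blocks $S_l$, for
$-m(p+1)\leq l<mp$, followed by $\Psi^pA$. Since $f\eta=\eps$, all classes
between the $S_l$ equal $\eps$. Let $W$ be the quotient by the last block.
The canonical morphisms $t_j:\Psi^jY\to W$ form a solution of length $p$
and induce the identity on the blocks $S_l$.

Let $t'$ be the solution given by lemma~\ref{ss:cut}. By (T1), the morphism
$t'_j$ induces endomorphisms $\alpha_l$ of the $S_l$, for
$m(j-1)\leq l<mj$, and a morphism $\beta_j:\Psi^jA\to S_{mj}$. For $j<c$,
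the equation relating $t'_j$ and $t'_{j+1}$ gives
$\beta_j=\alpha_{mj}\circ\Psi^jf$. Therefore
\[
\eps\,\alpha_{mj-1}=\beta_j\circ\Psi^j\eta=\alpha_{mj}\,\eps .
\]
Together with (T1), this shows that $\alpha_{l+1}\eps=\eps\alpha_l$
throughout. But the first $\alpha_l$ vanishes and the last one is the
identity. This contradicts (T3).
\end{proof}

\subsection{Segments have no lateral extensions}\label{ss:lateral}
In the next proof, we let two chains overlap and tie them together using
three lines in a plane, as in the representations of a quiver of type
$\widetilde{D}$.

\begin{proposition}
Let $S$ be a $\Phi$-segment. If $X\in\ch$ is orthogonal to $S_j$ and to
$\Phi^jX$ for all $j\neq0$, then $\Ext^1(X,S)=0=\Ext^1(S,X)$.
\end{proposition}

\begin{proof}
By duality, it is enough to exclude a non split sequence
\[
0\to S\xrightarrow{\iota}S'\to X\to0 .
\]
Identify each $\End(S_j)$ with $\Lambda=\End(S)$ and let $\rr$ be the
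radical of $\Lambda$. Choose $\eps\neq0$ in the bimodule $\Ext^1(S,S_1)$
such that $\rr\eps=0=\eps\rr$. Let $\eps'\in\Ext^1(S',S_1)$ be the unique
class with $\eps'\iota=\eps$. We use the same symbols for morphisms and
their translates. For $\varphi:S\to S'$ and $a,b\in\Lambda$, we have
\begin{equation}\label{eq:propagate}
\varphi\eps=\iota\eps a,\quad \eps'\varphi=b\eps,\quad a\in\rr
\quad\Longrightarrow\quad b\in\rr .
\end{equation}
Indeed, otherwise $f=\varphi$ and $\eta=b^{-1}\eps'$ contradict part b) of
lemma~\ref{ss:forbidden}.

{\em Step 1: A tower with seven blocks.} Let $u_1,u_2$ be the standard
basis of $\Z^2$, with dual basis $u_1^*,u_2^*$. Put $v_2=u_2$ and
$v_4=u_1+u_2$, and write $S^2=S\otimes\Z^2$. For $j=2,4$, the pair
$(u_1,v_j)$ is a basis. We put $C_j=(S\otimes u_1)\oplus(S'\otimes v_j)$
and consider
\[
S\otimes\Z^2\xrightarrow{\ \kappa_j=1\oplus\iota\ }C_j
\xrightarrow{\ \kappa'_j=\iota\oplus1\ }S'\otimes\Z^2 .
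\]
Let $M$ be a tower whose blocks, in positions $0,\ldots,6$, are
\[
S,\quad\Phi S^2,\quad\Phi^2C_2,\quad\Phi^3S^2,\quad\Phi^4C_4,\quad
\Phi^5S^2,\quad\Phi^6S
\]
and whose classes are
\[
u_1\eps,\quad\kappa_2\eps,\quad\eps'\kappa'_2,\quad\kappa_4\eps,\quad
\eps'\kappa'_4,\quad\eps u_2^*.
\]
Here $\eps$ and $\eps'$ act diagonally. By the hypothesis on $X$, there are
no morphisms from a translate of $S$ or $S'$ to one in a lower position,
and two such translates are orthogonal if their positions differ by at
least $2$. So (T1) and (T2) are available.

{\em Step 2: If $\alpha\in\End(M)$ and $\alpha_0=1$, then $\alpha_6$ is
invertible.} The components $\alpha_1,\alpha_3,\alpha_5$ are $2\times2$
matrices over $\Lambda$. From $\alpha_1u_1\eps=u_1\eps$, we get
\[
(\alpha_1)_{11}\equiv1,\qquad(\alpha_1)_{21}\equiv0\pmod{\rr}.
\]
For $j=2,4$, consider $\varphi=\kappa'_j\alpha_j\kappa_j$, a matrix of
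morphisms $S\to S'$. By (T1), we have
\[
\varphi\eps=\iota\eps\,\alpha_{j-1},\qquad\eps'\varphi=\alpha_{j+1}\eps .
\]
Apply \eqref{eq:propagate} to the integral linear combinations of $\iota$
and the entries of $\varphi$. We find that each congruence modulo $\rr$
with integer coefficients which holds between $1$ and the entries of
$\alpha_{j-1}$ also holds for $\alpha_{j+1}$.

Moreover, let $w_j$ be the linear form with $w_j(u_1)=1$ and $w_j(v_j)=0$.
Then $w_j\varphi v_j=\iota\gamma\iota$, where $\gamma:S'\to S$ is a
component of $\alpha_j$. Since $\iota$ does not split, $\gamma\iota\in\rr$.
So $(w_j\alpha_{j+1}v_j)\eps=\eps\gamma\iota=0$, that is,
$w_j\alpha_{j+1}v_j\in\rr$. For $j=2$, this says that
$(\alpha_3)_{12}\equiv0$. For $j=4$, it says that
\[
(\alpha_5)_{11}+(\alpha_5)_{12}\equiv(\alpha_5)_{21}+(\alpha_5)_{22}.
\]
Altogether, $\alpha_5$ is the identity matrix modulo $\rr$. Hence
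$\alpha_6\eps=\eps(\alpha_5)_{22}=\eps$ and $\alpha_6$ is invertible.

{\em Step 3: A new segment.} Since $\Lambda$ is local, there is a primitive
idempotent $\alpha$ of $\End(M)$ with $\alpha_0=1$. By step 2, we have
$\alpha_6=1$. Let $M'$ be the image of $\alpha$ and put $\Psi=\Phi^7$. All
pairs of blocks of $M$ and $\Psi M$ are orthogonal except for $(S_6,S_7)$.
Thus
\[
\Ext^1(M,\Psi M)\cong\Ext^1(S_6,S_7),
\]
and $\alpha$ acts as the identity on this group, on both sides. So $\eps$
yields a non zero class $\widetilde{\eps}\in\Ext^1(M',\Psi M')$, and $M'$
is a $\Psi$-segment.

Let $A$ be a tower with blocks $S_0,\ldots,S_5$ and classes $\eps$. Since
$u_2^*u_1=0$, the morphisms
\[
1,\quad u_1,\quad\kappa_2u_1,\quad u_1,\quad\kappa_4u_1,\quad u_1,\quad 0
\]
satisfy the equations in (T1). By (T2), they come from a morphism
$A\to M$. Let $f:A\to M'$ be its composition with $\alpha$. We have
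$\Hom(A,\Psi^jM')=0$ for $j<0$, and $A$ is orthogonal to $\Psi^jM'$ for
$j\geq1$. In particular, $\widetilde{\eps}f=0$. On the other hand, the map
\[
\Ext^1(\Psi^{-1}M',A)\to\Ext^1(\Psi^{-1}M',M')
\]
induced by $f$ identifies with the identity of $\Ext^1(S_{-1},S_0)$. So the
translate of $\widetilde{\eps}$ lies in its image. This contradicts part a)
of lemma~\ref{ss:forbidden} for the segment $M'$.
\end{proof}

\section{Identification of the heart}\label{s:identification}

\subsection{The ordered set}
Fix a $\Phi$-segment $S$ and a non zero class $\eps\in\Ext^1(S,S_1)$. Choose
towers $W^n$, $n\geq0$, with blocks $S_{-n},\ldots,S_n$ and classes $\eps$,
such that $W^{n+1}$ extends $W^n$ at both ends. Taking preimages embeds the
lattice of subobjects of $W^n$ into that of $W^{n+1}$. Let $L$ be the union
of these lattices. For $x'\leq x$ in $L$, we have a well defined
subquotient $x/x'\in\ch$. The filtrations give a decreasing sequence
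$(x_j)_{j\in\Z}$ in $L$, unbounded in both directions, with
$S_j=x_j/x_{j+1}$ and $W^n=x_{-n}/x_{n+1}$. We have
\begin{equation}\label{eq:hom}
\Hom(x_l/x_p,\,x_m/x_l)=0\qquad(m\leq l\leq p).
\end{equation}
As in \ref{ss:towers}, the object $W^n$ is a $\Phi^{2n+1}$-segment. Any given
$X\in\ch$ satisfies the hypothesis of proposition~\ref{ss:lateral} for this
segment if $n$ is large. So $\Ext^1(X,W^n)=0=\Ext^1(W^n,X)$ for large $n$.
Since $\Ext^1$ is right exact, for all $X\in\ch$ and $x\in L$ we obtain
\begin{equation}\label{eq:ext}
\Ext^1(X,x_{-p}/x)=0=\Ext^1(x/x_p,X)\qquad(p\gg0).
\end{equation}

\subsection{The division algebra}
Apply $\Hom(W^n,?)$ to the sequence
\[
0\to W^n\to x_{-p}/x_{n+1}\to x_{-p}/x_{-n}\to0 .
\]
By \eqref{eq:hom} and \eqref{eq:ext}, we get $\Ext^1(W^n,W^n)=0$. Hence
$\End(W^n)$ is a division algebra, by the argument of Happel and Ringel
\cite[Lemma 4.1]{HR}. Namely, if $v\neq0$ is an endomorphism with image
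$J$, the right exactness of $\Ext^1$ yields a sequence
$0\to W^n\to J\oplus U\to W^n\to0$. It splits, so $W^n$ is a summand of
$J$. The resulting monomorphism $W^n\to J\subset W^n$ is not nilpotent,
hence invertible. So $v$ is an epimorphism and therefore invertible.

By (T1), we have algebra morphisms $\End(W^{n+1})\to\End(W^n)$. They are
injective, hence bijective for large $n$. Let $D$ be the limit.

\subsection{The subquotients}
\begin{lemma}
The set $L$ is linearly ordered, and the finite sums of objects $x/x'$ form
a full subcategory of $\ch$ equivalent to $\ca_L(D)$.
\end{lemma}

\begin{proof}
We first show that each morphism $h:x/x'\to y/y'$ is induced by an element
of $D$. Choose $n$ such that $\End(W^n)=D$ and such that $x,x',y,y'$ lie
between $x_{n+1}$ and $x_{-n}$. For large $p$, the composition
$x/x_p\to x/x'\to y/y'$ lifts to $y/x_{n+1}\subset W^n$, by \eqref{eq:ext}.
By \eqref{eq:hom}, the lift induces a morphism $x/x_{n+1}\to W^n$. For
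large $p$, this extends to a morphism $W^n\to x_{-p}/x_{n+1}$, by
\eqref{eq:ext}. Its image lies in $W^n$, by \eqref{eq:hom}. This is the
required element.

For $x'<x$, the algebra $\End(x/x')$ is therefore a quotient of a
subalgebra of $D$. So it is a division algebra and $x/x'$ is
indecomposable. Applying this to $(x+y)/(x\cap y)$, we see that $L$ is
linearly ordered.

Let $\delta\in D$ be non zero and $x\in L$. Then $\delta$ or $\delta^{-1}$
maps $x/x_{n+1}$ into itself, for large $n$. It does so by a monomorphism,
which must be invertible. So $\delta$ fixes $x$. Hence $\delta$ induces a
morphism $x/x'\to y/y'$ iff $x'\leq y'$ and $x\leq y$, and this morphism is
non zero iff $y'<x$. Composition is given by the product of $D$. These are
the morphisms and compositions of $\ca_L(D)$.
\end{proof}

\subsection{End of the proof of theorem \ref{ss:thmB}}
Let $X\in\ch$ be an indecomposable linked to some $x/x'$. We show that $X$
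is itself of this form. By connectedness, it will follow that
$\ch\simeq\ca_L(D)$.

First, there is a non zero morphism $X\to x_{-p}/z$ for some $z\in L$ and
some $p$. If $\Hom(X,x/x')$ or $\Ext^1(X,x/x')$ is non zero, this follows
from \eqref{eq:ext} and the sequence
\[
0\to x/x'\to x_{-p}/x'\to x_{-p}/x\to0 .
\]
Otherwise, the sequence $0\to x'/x_p\to x/x_p\to x/x'\to0$ and
\eqref{eq:ext} give a non zero morphism from $x/x_p$ or $x'/x_p$ to $X$. Its
image has the form $y/z$, and the inclusion $y/z\to x_{-p}/z$ extends to
$X$ for large $p$, by \eqref{eq:ext}.

Fix such a $z$. Since $X$ is orthogonal to $S_l$ for $l\ll0$, the
finite-dimensional space $\Hom(X,x_{-p}/z)$ does not depend on $p\gg0$. So
there is a largest $y>z$ such that $y/z$ is the image of one of its
elements $f$. For large $p$, the projection $y/x_p\to y/z$ lifts along $f$,
by \eqref{eq:ext} applied to the kernel of $f$. The lift induces a
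monomorphism $g:y/y'\to X$ with $y'\leq z$. By \eqref{eq:ext} applied to
the cokernel of $g$, the inclusion $y/y'\to x_{-p}/y'$ extends along $g$ to
a morphism $h:X\to x_{-p}/y'$, for large $p$. The image of $h$ is $y''/y'$
with $y''\geq y$. Composing with the projection to $x_{-p}/z$, we get
$y''=y$ by maximality. So $g$ splits and $X\cong y/y'$.

Finally, let $\sigma$ be the automorphism of $L$ induced by $F$, as in
\ref{ss:translations}, and write $\Phi=F^N$. Since $\Phi S_j=S_{j+1}$, we
have $\sigma^Nx_j=x_{j+1}$ for all $j$. Each element of $L$ lies between
two consecutive $x_j$, so its orbit is unbounded in both directions. Thus
$F$ is a translation. \qed

\end{document}
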